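\documentclass[conference]{IEEEtran}
\usepackage{times,amsmath,amssymb}
\begin{document}

\title{Vector-Neuron Associative Memory with Linear Storage Capacity at the Information Limit of Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the parametrical neural network (PNN), a Hopfield-like memory of $N$ neurons with $q$ frequencies and two phases. With Hebb interconnections its storage capacity is $Nq^2m^2/(2\ln N)$, where $m$ is the overlap of the noisy input with the pattern. We prove that both $m^2$ and $\ln N$ can be removed by changing only the interconnections. The network then has $cNq^2/\ln 2q$ random patterns as fixed points, where $c$ is an absolute constant. It recognizes them exactly, in two sequential sweeps, from any overlap $m\ge50\sqrt{\ln N/N}$. For fixed $q$, both the capacity and the overlap are optimal up to constant factors. The result includes the binary Hopfield architecture and the Potts-glass network with an even number of states.
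\end{abstract}

\section{Introduction}
The Hopfield model (HM) with $N$ binary neurons holds about $0.14N$ patterns if some errors are tolerated \cite{AGS}. Exact one-step recognition from an input with overlap $m$ allows only $m^2N/(2\ln N)$ patterns \cite{MPRV}. Further steps correct a fixed fraction of errors \cite{KP}, but the Hebb rule cannot store more than order $N/\ln N$ patterns exactly \cite{Bov}.

Neurons with many states do better. For the Potts-glass neural network (PGNN) this was found by Kanter \cite{Kan}, and rigorous bounds are given in \cite{FMP}, \cite{LV}. Kryzhanovsky, Litinskii and Mikaelian \cite{KLM} treated PGNN and the parametrical network PNN-2 in a single vector formalism. For PNN-2 with phase noise $a$ and frequency noise $b$ they obtained
\[
p_c=\frac{Nq^2}{2\ln N}\,m^2,\qquad m=(1-2a)(1-b). \tag{1}
\]
As in HM, noise immunity is paid for with capacity.

Optimized interconnections give a capacity linear in $N$ for noiseless inputs \cite{Cov}, \cite{Gar88}, \cite{NR}. A sharp noiseless threshold was recently proved for linear winner-take-all memories \cite{Bar}. Much less is known for strong noise. Numerical and heuristic studies of fully connected networks find a positive critical overlap at positive load $p/N$ \cite{KS}, \cite{KA}. An arbitrarily small fixed overlap can suffice in extremely diluted networks \cite{Gar89}, but there $p\ll N$. Large basins are also obtained with hidden neurons \cite{BMW} or many-neuron interactions \cite{Dem}, which change the architecture.

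In this paper we keep the neurons, the pairwise local field and the dynamic rule of PNN-2. We add no hidden neurons, thresholds or self-interactions. We construct interconnections for which
\[
p=c\,\frac{Nq^2}{\ln 2q}\qquad\text{for all}\quad m\ge50\sqrt{\frac{\ln N}{N}}. \tag{2}
\]
The gain over (1) is of order $\ln N/(m^2\ln2q)$. At the smallest overlap in (2), formula (1) gives a number of patterns that does not grow with $N$. To our knowledge, exact recognition from a vanishing overlap at linear load has not been obtained before in a network of this kind, even for $q=1$.

The mechanism is the following. A weak overlap can be detected by a neuron that listens to only a few patterns. But every neuron must also take its own value in all $p$ patterns. We separate these two duties by a {\it switch}, a block of neurons that falls either exactly into the pattern or exactly into a rest state. In the first case it imposes the pattern on the blocks that follow it. In the second case its strong interconnections give zero field, and these blocks are free to work as a decoder.

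Section II gives the formalism and an interpolation property. Section III contains the construction, the theorem and the upper limits.

{\bf Note.} Decoding through a sparse internal label goes back at least to \cite{BMW}. Association of patterns with a fixed internal code is the idea of the scaffold memory \cite{SCF}. Both use additional neurons. The interpolation property is a version, for vector-neurons, of known facts about random polytopes \cite{LPRT}, and its proof follows the method of \cite{Men}. The counting bound in Sec.~III-F is Cover's argument \cite{Cov}.

\section{Parametrical neural network}

\subsection{Vector formalism}
We follow \cite{KLM}. The state of the network is $X=({\bf x}_1,\ldots,{\bf x}_N)$, with ${\bf x}_i\in{\cal S}=\{\pm{\bf e}_1,\ldots,\pm{\bf e}_q\}\subset\mathbb R^q$. The index of the basis vector is the {\it frequency}. Its sign is the {\it phase} $\phi({\bf x}_i)$, which is the sum of the coordinates and so is a linear function. The local field is
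\[
{\bf h}_i=\frac1N\sum_{j\ne i}{\bf T}_{ij}{\bf x}_j \tag{3}
\]
with real $q\times q$ matrices ${\bf T}_{ij}$. An updated neuron takes the state ${\bf v}\in{\cal S}$ that maximizes $({\bf v},{\bf h}_i)$. Ties may be broken in any way. A {\it sweep} updates the neurons $1,\ldots,N$ in turn. A fixed point is {\it strict} if all its maximizers are unique. For ${\bf v}\in{\cal S}$ and real $t$,
\[
\|{\bf h}_i-t{\bf v}\|_\infty<|t|/2\ \Longrightarrow\ {\bf x}_i\leftarrow{\rm sgn}(t)\,{\bf v}, \tag{4}
\]
and the maximizer is unique.

The patterns $X^1,\ldots,X^p$ are independent and uniform on ${\cal S}^N$. The network starts from a {\it cue} $Y$, obtained by passing each neuron of one pattern $X^\mu$ independently through a noise channel. We assume only that
\[
E\big[({\bf y}_j,{\bf x}^\mu_j)\mid{\bf x}_j^\mu\big]=m\in[0,1].
\]
The noise of \cite{KLM} has $m=(1-2a)(1-b)$.

We may strengthen this assumption for free. Take independent diagonal matrices ${\bf S}_j$ of uniform random signs. Build interconnections ${\bf T}'_{ij}$ for the patterns $({\bf S}_j{\bf x}_j^\nu)_j$, and put ${\bf T}_{ij}={\bf S}_i{\bf T}'_{ij}{\bf S}_j$. The dynamics commutes with this change of signs. The new patterns are uniform and independent of the ${\bf S}_j$. Every coordinate of ${\bf S}_j{\bf y}_j$ other than the frequency of ${\bf x}_j^\mu$ carries an independent random sign. We can therefore assume that, given the patterns and the construction below, the ${\bf y}_j$ are independent, the law of ${\bf y}_j$ depends only on ${\bf x}_j^\mu$, and
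\[
E\,{\bf y}_j=m\,{\bf x}_j^\mu. \tag{5}
\]

Throughout, $q$ is fixed and $N\to\infty$. ``With high probability'' (w.h.p.) means with probability tending to one, uniformly in $\mu$ and in the channel. We put
\[
L=\ln 32q,\qquad \delta=10^{-5}.
\]

We need two standard estimates. The first is Bernstein's inequality. If $S$ is a sum of independent centered terms bounded by $B$, with total variance at most $v$, then with probability at least $1-2N^{-2}$
\[
|S|\le2\sqrt{v\ln N}+2B\ln N. \tag{6}
\]
For the second, suppose that ${\rm Prob}\{|\eta|>x\}\le2e^{-x^2/2v}$ for all $x\ge0$, and let $r=(|\eta|-2\sqrt{vL})_+$. Then ${\rm Prob}\{r>x\}\le2(32q)^{-2}e^{-x^2/2v}$, and integration gives
\[
Er^2\le\frac{4v}{(32q)^2},\qquad Er^4\le\frac{16v^2}{(32q)^2}. \tag{7}
\]

\subsection{Interpolating interconnections}
Consider $P\le nq^2$ words $\Xi^1,\ldots,\Xi^P\in{\cal S}^n$ with arbitrary fixed frequencies and independent uniform phases. Let $\Gamma_{jl}$ be the set of words with frequency $l$ at neuron $j$. For $t\in\mathbb R^P$, write $t_\Gamma$ for its restriction to a set $\Gamma$, and put
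\[
|t|_*=\max_{j,l}\|t_{\Gamma_{jl}}\|_2\le\|t\|_2 .
\]
We call $t$ {\it admissible} if $|t|_*^2\le\delta^2n/L$.

{\bf Interpolation property.} {\it With probability at least $1-8/\sqrt n$, for all admissible $t$ simultaneously, there is $w\in\mathbb R^{nq}$ with}
\[
\|w\|_\infty\le\frac{3\delta}{\sqrt{nL}},\qquad \max_\nu|(w,\Xi^\nu)-t_\nu|\le23\delta. \tag{8}
\]

To prove it, let $\Xi$ be the $nq\times P$ matrix whose columns are the words. Its rows are independent. Put $\psi(\lambda)=E\|\Xi\lambda\|_1$. Khinchin's inequality with the constant of \cite{Sza} gives $\sqrt2\,\psi(\lambda)\ge\sum_{j,l}\|\lambda_{\Gamma_{jl}}\|_2$. For each $j$ the sets $\Gamma_{jl}$ partition the words. Applying the Cauchy--Schwarz inequality on each set and averaging over $j$, we get for all $\lambda$ and $t$
\[
\sum_\nu|\lambda_\nu t_\nu|\le\frac{\sqrt2\,|t|_*}{n}\,\psi(\lambda). \tag{9}
\]

Let $\tau=2\sqrt{nL}$ and $\Omega=\{\lambda:\psi(\lambda)+8\tau\|\lambda\|_1\le1\}$, and put
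\[
\Delta=\sup_{\lambda\in\Omega}\big(\psi(\lambda)-\|\Xi\lambda\|_1\big).
\]
We use the contraction inequality \cite[proof of Thm.~4.12]{LT}. It says that for a convex nondecreasing $\Phi$, a bounded set of vectors $z$, and independent uniform signs $\varepsilon_k$,
\[
E\Phi\Big(\sup_z\sum_k\varepsilon_k|z_k|\Big)\le E\Phi\Big(\sup_z\sum_k\varepsilon_kz_k\Big).
\]
Take $\Phi(x)=(x-1/4)_+$. Symmetrization over the rows of $\Xi$, followed by contraction, gives
\[
E\Phi(\Delta)\le E\Phi\Big(2\sup_{\lambda\in\Omega}(\lambda,\eta)\Big),\qquad \eta=\Xi^{\top}\varepsilon .
\]

The $\eta_\nu$ are independent sums of $n$ uniform signs. Put $r_\nu=(|\eta_\nu|-\tau)_+$ and $R=8\|r\|_2^2/n^2$. By Hoeffding's inequality, (7) applies with $v=n$. Hence $ER\le1/32$ and ${\rm Var}\,R\le1/n$. By (9), on $\Omega$,
\[
2(\lambda,\eta)\le2\tau\|\lambda\|_1+\sqrt R\,\psi(\lambda)\le\max\big(\tfrac14,\sqrt R\big).
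\]
Since $(\sqrt R-\frac14)_+\le2(R-\frac1{16})_+\le2|R-ER|$, we obtain $E\Phi(\Delta)\le2/\sqrt n$. So $\Delta\le1/2$ with probability at least $1-8/\sqrt n$.

On this event, homogeneity gives $\psi(\lambda)\le2\|\Xi\lambda\|_1+8\tau\|\lambda\|_1$ for all $\lambda$. Substituting in (9), for admissible $t$ we find
\[
(\lambda,t)\le\frac{3\delta}{\sqrt{nL}}\|\Xi\lambda\|_1+23\delta\|\lambda\|_1\qquad\text{for all }\lambda .
\]
The right side is the support function of the compact convex set of vectors $\Xi^\top w+e$ with $\|w\|_\infty\le3\delta/\sqrt{nL}$ and $\|e\|_\infty\le23\delta$. Hence $t$ lies in this set, which proves (8). The vector $w$ can be found by linear programming.

\section{PNN with a switch}

\subsection{Architecture}
Fix an integer $u$ with $1\le u\le q$. The choice $u=q$ will give (2). With $c=10^{-12}$, let
\[
p\le c\,\frac{Nqu}{\ln2u},\qquad m_*=50\sqrt{\frac{u\ln N}{Nq}}. \tag{10}
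\]
Divide the neurons into five consecutive blocks of size $n=\lfloor N/5\rfloor$. In the order of updating they are the sensors $A$, the switch $M$, the address $K$, the code $Z$, and the cue block $C$. The at most four remaining neurons receive fields of the same form as $C$, and no neuron reads them.

The ratio $u/\ln2u$ is nondecreasing on the positive integers, and $L\le5\ln2q$. So (10) implies, for large $N$,
\[
p/q^2\le\delta^2n/(2L). \tag{11}
\]
Draw one more uniform pattern $X^0$, the {\it rest pattern}. For a set $B$ of neurons write
\[
\rho_B^\nu(X)=\frac1{|B|}\sum_{j\in B}({\bf x}_j^\nu,{\bf x}_j),\qquad \rho=\rho_M^0(X).
\]
All auxiliary random choices are independent of each other and of the patterns.

\subsubsection{Addresses and codes}
Let $s=\lceil100\ln(u+1)\rceil$. Choose $\sigma^0,\ldots,\sigma^u\in\{\pm1\}^s$ with all pairwise scalar products at most $s/5$ in modulus. A random choice fails with probability at most $u(u+1)e^{-s/50}<1$, so such words exist.

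Split $K$ into $\lfloor n/s\rfloor$ groups $K_\kappa$ of $s$ neurons, leaving the remainder unused. Give the patterns distinct labels $(\kappa,l,k)$ with $1\le l\le q$ and $1\le k\le u$. By (10) there are enough labels. Patterns with the same $\kappa$ and $l$ form a {\it row}.

The {\it address} of the pattern $\nu$ with label $(\kappa,l,k)$ is ${\bf a}_j^\nu=\sigma_j^k{\bf e}_l$, where $j$ runs over $K_\kappa$. The rest address of each group is ${\bf a}^0_j=\sigma^0_j{\bf e}_1$.

The {\it code} of $\nu$ is a word $({\bf z}_i^\nu)_{i\in Z}$ with independent uniform phases. Its frequency at $i$ is $k+\omega_{i\kappa l}$ modulo $q$, where the shifts $\omega_{i\kappa l}$ are independent and uniform. At each neuron of $Z$, the patterns of one row thus have distinct frequencies.

\subsubsection{Interpolating maps}
We need three families of linear maps into $\mathbb R^q$.
\begin{itemize}
\item For $i\in A\cup M$, the map ${\bf W}_i$ reads $C$ and sends $X^\nu$ to ${\bf x}_i^\nu$.
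\item For $i\in K\cup Z\cup C$, the map ${\bf U}_i$ reads $M$ and sends $X^\nu$ to ${\bf x}_i^\nu$ and $X^0$ to $0$.
\item For $i\in C$, the map ${\bf V}_i$ reads $Z$ and sends the code of $\nu$ to ${\bf x}_i^\nu$.
\end{itemize}
These values are required for all $\nu=1,\ldots,p$, up to an error $23\delta$ in each coordinate. The coefficients must obey the bound in (8).

Such maps exist w.h.p. Indeed, for one output coordinate, $\|t_{\Gamma_{jl}}\|_2^2$ counts the patterns with prescribed frequencies at the input neuron $j$ and at the output neuron $i$. This is a sum of independent indicators with mean $p/q^2$. For ${\bf V}_i$ there is one indicator per row. By (11) and Hoeffding's inequality, the sum exceeds $\delta^2n/L$ with probability exponentially small in $N$. There are $O(N^2)$ such sums, so w.h.p. all targets are admissible. It remains to apply (8) to the blocks $C$, $M$ and $Z$.

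\subsubsection{Sensors}
Split $A$ into $J=\lceil N^{1/9}\rceil$ groups $A_\alpha$ of nearly equal size. With independent standard normal $\gamma_{\alpha j}$, put
\[
g_\alpha(X)=\frac1{\sqrt{128nL}}\sum_{j\in C}\gamma_{\alpha j}\,\phi({\bf x}_j).
\]
We cancel the large values of $g_\alpha$ on the stored patterns. Let
\[
t_\nu={\rm sgn}\big(g_\alpha(X^\nu)\big)\big(|g_\alpha(X^\nu)|-\tfrac14\big)_+ .
\]
W.h.p. $\sum_j\gamma_{\alpha j}^2\le2n$ for all $\alpha$. Given such $\gamma$, the $t_\nu$ are independent, and (7) applies to $|t_\nu|$ with $v=1/(64L)$. So $\|t\|_2^2$ has mean at most $p/q^2$ and variance $O(N)$. By (11) and Chebyshev's inequality, $t$ is admissible except with probability $O(1/N)$.

W.h.p. this holds for all $J$ groups. The interpolation property holds for all admissible targets at once, so it applies although $t$ depends on the phases. Let $w_\alpha$ be the vector given by (8) on the block $C$, and put $f_\alpha(X)=g_\alpha(X)-(w_\alpha,X)$. Then
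\[
|f_\alpha(X^\nu)|\le\tfrac14+23\delta\qquad\text{for all }\alpha\text{ and }\nu\ge1. \tag{12}
\]
The sensors are read by the linear function
\[
D(X)=N^\theta\sum_{\alpha=1}^J\beta_\alpha\,\rho^0_{A_\alpha}(X),
\]
where the $\beta_\alpha$ are uniform on $[-1,1]$ and $\theta$ is uniform on $[\frac18,\frac14]$.

\subsubsection{Local fields}
We define
\begin{align*}
{\bf h}_i&={\bf W}_iX+f_\alpha(X)\,{\bf x}_i^0,&&i\in A_\alpha,\tag{13}\\
{\bf h}_i&={\bf W}_iX+D(X)\,{\bf x}_i^0,&&i\in M,\tag{14}\\
{\bf h}_i&=N^2{\bf U}_i(X-\rho X^0)+\tilde{\bf h}_i,&&i\in K\cup Z\cup C.\tag{15}
\end{align*}
Writing $\kappa(\nu)$ for the group of $\nu$, the weak fields are
\begin{align*}
\tilde{\bf h}_i&=\sum_{\nu:\,\kappa(\nu)=\kappa}\rho_C^\nu(X)\,{\bf a}_i^\nu+\frac{m_*}4\rho\,{\bf a}_i^0,\qquad i\in K_\kappa,\tag{16}\\
\tilde{\bf h}_i&=\sum_{\nu=1}^p\frac{{\bf z}_i^\nu}{s}\sum_{j\in K_{\kappa(\nu)}}({\bf a}_j^\nu,{\bf x}_j-\rho\,{\bf a}_j^0),\qquad i\in Z,\tag{17}\\
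\tilde{\bf h}_i&={\bf V}_iX,\qquad i\in C.\tag{18}
\end{align*}
For the unused neurons of $K$ we put $\tilde{\bf h}_i=0$.

Every field is linear in $X$, and no neuron reads its own block. So (13)--(18) have the form (3). The interconnections do not depend on the noise level $m$. If one of the required interpolations does not exist, which has probability $o(1)$, we set all interconnections to zero.

\subsection{Fixed points}
Each $A_\alpha$ has order $N^{8/9}$ neurons. By (6), w.h.p. $\rho^0_{A_\alpha}(X^\nu)=O(N^{-4/9}\sqrt{\ln N})$ for all $\alpha$ and all $\nu\ge1$. Therefore
\[
\max_{\nu\ge1}|D(X^\nu)|=O\big(N^{-1/12}\sqrt{\ln N}\big)=o(1). \tag{19}
\]
Criterion (4) now gives three implications for every $\nu\ge1$.
\begin{itemize}
\item[(a)] If $C$ agrees with $X^\nu$, then $A$ is updated to $X^\nu$. By (12) and (13), the field differs from ${\bf x}_i^\nu$ by at most $\frac14+46\delta$.
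\item[(b)] If $C$ and $A$ agree with $X^\nu$, then $M$ is updated to $X^\nu$. This follows from (14) and (19).
\item[(c)] If $M$ agrees with $X^\nu$, then $K$, $Z$ and $C$ are updated to $X^\nu$, whatever the other states are. Indeed, $|\rho|\le1$, and $\tilde{\bf h}_i=O(N)$ in every configuration. So (15) differs from $N^2{\bf x}_i^\nu$ by at most $46\delta N^2+O(N)$.
\end{itemize}
Consequently, w.h.p. all $p$ patterns are strict fixed points. Moreover, a sweep that starts with $C$ agreeing with $X^\nu$ ends at $X^\nu$.

\subsection{Operation of the switch}
Start the first sweep from the cue $Y$. The block $C$ is updated last, so until then it holds its part of the cue.

{\bf Switch property.} {\it For every $m\in[0,1]$, w.h.p. the updated block $M$ agrees exactly with one of $X^\mu$, $X^0$, $-X^0$.}

For the proof put
\[
d=1-m,\qquad\Theta=\sqrt{d\ln N/L},\qquad\epsilon=12\delta(\Theta+2).
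\]
Distinct states have a nonpositive scalar product, so ${\rm Prob}\{{\bf y}_j\ne{\bf x}_j^\mu\}\le d$.

Condition on the patterns and the interconnections. Let $w$ be a row of some ${\bf W}_i$, or one of the $w_\alpha$. By (5), $(w,Y-mX^\mu)$ is a sum of $n$ independent centered terms, each bounded by $2\|w\|_\infty$. The variance of the $j$th term is at most $E(w_j,{\bf y}_j-{\bf x}_j^\mu)^2\le4d\|w\|_\infty^2$. By (8) the total variance is at most $36\delta^2d/L$.

There are $O(N)$ such vectors $w$. By (6), w.h.p. all of them satisfy $|(w,Y-mX^\mu)|\le12\delta\Theta+\delta$. Together with (8) and (12) this gives
\begin{align*}
\|{\bf W}_iY-m{\bf x}_i^\mu\|_\infty&\le\epsilon,\tag{20}\\
|f_\alpha(Y)|&\ge|g_\alpha(Y-mX^\mu)|-\tfrac14-\epsilon.\tag{21}
\end{align*}

Below, $D$ is evaluated after the update of $A$. The states of $A$ at that moment are independent of $\beta$ and $\theta$. By (20), $\|{\bf W}_iY\|_\infty\le1+\epsilon=O(\sqrt{\ln N})$. So (4) and (14) give
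\[
|D|>\ln N\ \Longrightarrow\ M\text{ is updated to }{\rm sgn}(D)X^0. \tag{22}
\]

\subsubsection{Weak noise, $\Theta<200$}
Here $d=o(1)$ and $\epsilon<0.03$. By (20), $\|{\bf W}_iY-{\bf x}_i^\mu\|_\infty<\frac14$ for large $N$. If $|D|\le\frac14$, then $M$ is updated to $X^\mu$. In view of (22), only the range $\frac14<|D|\le\ln N$ remains. Given everything except $\theta$, this range corresponds to an interval of $\theta$ of length at most $\ln(4\ln N)/\ln N$. Its probability tends to zero.

\subsubsection{Strong noise, $\Theta\ge200$}
Now $nd\to\infty$. By (5), the phase of each neuron is reversed with probability $d/2$. So w.h.p. at least $nd/4$ phases are reversed in $C$. Each of them has $|\phi({\bf y}_j)-m\phi({\bf x}_j^\mu)|\ge1$.

The pair $(Y,X^\mu)$ is independent of $\gamma$. Given this pair, the $J$ numbers $g_\alpha(Y-mX^\mu)$ are therefore independent centered normal variables with variance at least $d/(512L)$. The maximum of $J$ independent standard normal variables exceeds $\sqrt{\ln J}$ w.h.p. Hence, for some $\alpha$,
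\[
|g_\alpha(Y-mX^\mu)|\ge\sqrt{\frac{d\ln N}{9\cdot512L}}\ge\frac\Theta{68}.
\]
For $\Theta\ge200$ we have $\Theta/68>\frac94+3\epsilon$. By (20) and (21),
\[
|f_\alpha(Y)|>2(1+\epsilon)\ge2\|{\bf W}_iY\|_\infty\qquad\text{for all }i\in A_\alpha .
\]
So the whole group $A_\alpha$ is updated to ${\rm sgn}(f_\alpha(Y))X^0$, and $|\rho^0_{A_\alpha}|=1$.

Given everything except $\beta_\alpha$, the variable $N^{-\theta}D$ is then uniform on an interval of length 2. Thus $|D|\le\ln N$ has probability at most $N^{-1/8}\ln N$. Now (22) completes the proof of the switch property.

\subsection{Operation of the decoder}
Let $m\ge m_*$. We show that w.h.p. the first sweep brings $C$ to $X^\mu$. If $M$ agrees with $X^\mu$, this is implication (c). Otherwise, by the switch property, $\rho=\pm1$ and $M$ agrees with $\rho X^0$. The first term of (15) then vanishes exactly, and only the weak fields act.

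\subsubsection{Address}
The useful signal in (16) is $\rho_C^\mu(Y)$. It has mean $m$ and variance at most $1/n$. Since $nm_*^2\to\infty$, w.h.p.
\[
\rho_C^\mu(Y)\ge0.9\,m_* .
\]
The internal noise is the part of the sum in (16) with $\nu\ne\mu$. Each of its coordinates involves only one row, that is, at most $u$ patterns. These patterns are independent of $Y$. Given $Y$, the coordinate is a sum of at most $nu$ independent symmetric terms, bounded by $1/n$ and with variance $1/(n^2q)$. By (6), w.h.p. all $O(N)$ such coordinates are bounded by
\[
2\sqrt{\frac{u\ln N}{nq}}+\frac{2\ln N}n\le0.1\,m_* .
\]
Both bounds are events about the cue and the patterns alone, so we may intersect them with the event on $M$.

In a group with $\kappa\ne\kappa(\mu)$, the field is within $0.1m_*$ of $\frac14m_*\rho\,{\bf a}_i^0$. By (4), this group is updated to $\rho\,{\bf a}^0$. In the group $\kappa(\mu)$, the field is within $0.35m_*$ of $\rho_C^\mu(Y){\bf a}_i^\mu$. This group is updated to ${\bf a}^\mu$.

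\subsubsection{Code}
All groups except $\kappa(\mu)$ now contribute exactly zero to (17). In the remaining group, the products $({\bf a}_j^\nu,{\bf a}_j^\mu)$ give the term ${\bf z}_i^\mu$. They also give the other codes of the row of $\mu$, with coefficients at most $1/5$ in modulus. The products $({\bf a}_j^\nu,{\bf a}_j^0)$ give the codes of the row $l=1$, again with coefficients at most $1/5$ in modulus.

The codes of one row have distinct frequencies at $i$. Hence $\|\tilde{\bf h}_i-{\bf z}_i^\mu\|_\infty\le2/5$, and $Z$ is updated to the code of $\mu$.

\subsubsection{Pattern}
By the definition of ${\bf V}_i$, the field (18) is within $23\delta$ of ${\bf x}_i^\mu$. So $C$ is updated to $X^\mu$, as claimed.

\subsection{Storage capacity}
By Sec.~III-B, the second sweep brings the whole network to $X^\mu$. We have proved the following.

{\bf Theorem.} {\it Fix $1\le u\le q$, let $c=10^{-12}$, and let $p\le cNqu/\ln2u$. The randomized learning rule of Secs.~II-A and III-A gives PNN-2 interconnections with the following properties as $N\to\infty$.

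(i) With probability tending to one, all $p$ patterns are strict fixed points.

(ii) The probability that two sweeps take the cue exactly to $X^\mu$ tends to one, uniformly over $\mu$ and over all noise channels with
\[
50\sqrt{\frac{u\ln N}{Nq}}\le m\le1 .
\]
The probabilities are taken over the patterns, the learning rule and the noise.}

For $u=q$ this is (2). For $u=1$ the network holds order $Nq$ patterns and tolerates an overlap $\sqrt q$ times smaller. For $q=1$ we obtain a binary network with linearly many patterns. It recognizes them when each neuron is flipped with any probability up to $\frac12-25\sqrt{\ln N/N}$.

\subsection{Limits of capacity and noise immunity}
We first show that, w.h.p., no interconnections make $p=4Nq^2$ random patterns strict fixed points. Fix the patterns on the neurons $2,\ldots,N$. The field ${\bf h}_1$ depends linearly on at most $F=Nq^2$ coefficients. The choice made by neuron 1 is determined by the signs of the $q^2$ forms $h_{1,l}$ and $h_{1,l}\pm h_{1,l'}$, $l<l'$.

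Over all patterns, these forms define $pq^2$ hyperplanes in the space of coefficients. Strictness allows us to move the coefficients off these hyperplanes. The number of resulting regions is at most $(epq^2/F)^F=(4eq^2)^F$. There are $(2q)^{4F}$ equally likely values of $({\bf x}_1^1,\ldots,{\bf x}_1^p)$. So the probability that suitable coefficients exist is at most $(e/4)^F\to0$.

Next consider the channel that keeps a neuron with probability $m$ and otherwise replaces it by a uniform state. It has overlap $m$. The relative entropy of its output with respect to the uniform law is at most the $\chi^2$ divergence, which equals $(2q-1)m^2$. For any $p$ distinct patterns and a uniform $\mu$, the cue thus carries at most $2qNm^2$ nats about $\mu$. By Fano's inequality, every recognition method, neural or not, succeeds with probability at most
\[
\frac{2qNm^2+\ln2}{\ln p}.
\]
When $p$ is proportional to $N$, reliable recognition therefore requires
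\[
m\ge(1-o(1))\sqrt{\frac{\ln N}{2qN}}. \tag{23}
\]

For fixed $q$, the theorem attains both limits simultaneously, up to constant factors. As functions of $q$, the gaps at $u=q$ are $O(\ln2q)$ in capacity and $O(\sqrt q)$ in overlap. At $u=1$ the overlap matches (23) up to an absolute constant.

\subsection{Potts-glass network}
Consider PGNN with an even number $Q=2q$ of states. Its states are the Potts vectors ${\bf d}_k={\bf e}_k-Q^{-1}(1,\ldots,1)^\top$, and an updated neuron maximizes $({\bf d}_k,{\bf h}_i)$.

Define $\Pi:\mathbb R^Q\to\mathbb R^q$ by $(\Pi{\bf v})_l=v_{2l-1}-v_{2l}$. Then $\Pi{\bf d}_{2l-1}={\bf e}_l$ and $\Pi{\bf d}_{2l}=-{\bf e}_l$. So PGNN with interconnections $\Pi^\top{\bf T}_{ij}\Pi$ reproduces the dynamics of PNN-2 exactly.

Let each neuron be replaced, with probability $b$, by a uniformly chosen different state. Then $m=1-\bar b$, where $\bar b=Qb/(Q-1)$. By the theorem, PGNN stores $cNQ^2/(4\ln Q)$ patterns and recognizes them whenever $1-\bar b\ge50\sqrt{\ln N/N}$. The Hebb value in \cite{KLM} is $NQ(Q-1)(1-\bar b)^2/(4\ln N)$.

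\section{Conclusions}
The loss of capacity with noise in (1) comes from the Hebb rule and is not forced by the vector-neuron architecture. The same neurons and the same dynamic rule can hold linearly many patterns and recognize them at the information limit of noise, up to a constant factor.

The result is asymptotic. We have not optimized $c$, and its value is far too small to give an advantage at practical sizes. The learning rule is nonlocal. The interconnections are asymmetric and have widely different magnitudes, and the proof uses the fixed order of updating. It remains open whether (2) can be reached with symmetric interconnections or with parallel dynamics.

\end{document}
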